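\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\Ab}{\mathbf A}
\newcommand{\Fb}{\mathbf F}
\newcommand{\ab}{\mathbf a}
\newcommand{\cb}{\mathbf c}
\newcommand{\jb}{\mathbf j}
\newcommand{\rb}{\mathbf r}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\Egs}{\mathrm E_{\rm g.st}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Bulk Ginzburg-Landau energy]{A short proof of the bulk energy
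asymptotics for the three dimensional Ginzburg-Landau functional}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ginzburg-Landau functional, bulk superconductivity,
thermodynamic limit, truncation}

\begin{document}

\begin{abstract}
Fournais and Kachmar showed that the minimal Ginzburg-Landau energy of a
smooth sample $\Omega\subset\R^3$, in an applied field $H$ comparable to the
Ginzburg-Landau parameter $\kappa$, is
$g(H/\kappa)|\Omega|\kappa^2+O(\kappa^{3/2})$. We derive this formula from
Fubini's theorem, a truncation of the order parameter and the Poincar\'e
inequality. The proof uses no minimizers, no differential equations and no
rate of convergence for the limit defining $g$. It gives an explicit constant
and works for every $H>0$. Two separate supplements recover their local
$L^4$ estimate and improve the remainder to the optimal order $\kappa$.
\end{abstract}
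\maketitle

\section{Introduction and main results}

\subsection{Introduction}
A type~II superconductor in a magnetic field of the order of the second
critical field, but below it, is superconducting throughout its interior, with
a density that varies on the short length scale $\kappa^{-1}$. To leading order
its energy is then proportional to its volume. In two dimensions this was proved
by Sandier and Serfaty \cite{SS03}, and the resulting energy per unit area was
studied further by Aftalion and Serfaty \cite{AS}. Fournais and Kachmar
\cite{FK} showed that the same function governs three dimensional samples, and
bounded the remainder by $C\kappa^{3/2}$. With Persson \cite{FKP}, they went on
to describe the transition to surface superconductivity.

The proof in \cite{FK} has two substantial inputs. One is a rate of convergence
in a thermodynamic limit. The other is a set of uniform bounds on solutions of
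the Ginzburg-Landau equations, obtained from elliptic regularity and a blow-up
argument (see also \cite{FH}). Later work on the bulk regime, such as
\cite{At1,HK,KW}, also draws on regularity estimates for solutions. The purpose
of this paper is to show that the energy asymptotics needs neither input.

\subsection{The functional and main results}
Let $\Omega\subset\R^3$ be open and bounded, with smooth boundary. Write
$\cN_t(S)=\{x:\dist(x,S)<t\}$. Our proof of the energy asymptotics uses
smoothness only through the existence of a constant $M$ such that
\begin{equation}\label{eq-M}
|\cN_t(\partial\Omega)|\leq Mt\qquad(0<t\leq2).
\end{equation}
Let $\beta=(0,0,1)$ and $\Fb(x)=\frac12(-x_2,x_1,0)$. For $\kappa,H>0$, the
Ginzburg-Landau functional is
\[
\cE(\psi,\Ab)=\int_\Omega\Big(|(\nabla-i\kappa H\Ab)\psi|^2-\kappa^2|\psi|^2
+\frac{\kappa^2}2|\psi|^4\Big)dx
+\kappa^2H^2\int_{\R^3}|\curl\Ab-\beta|^2\,dx.
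\]
A pair $(\psi,\Ab)$ is \emph{admissible} if $\psi\in H^1(\Omega;\C)$,
$\Div\Ab=0$ and $\Ab-\Fb\in\dot H^1(\R^3)$. Here
$\dot H^1(\R^3)\subset L^6(\R^3)$ is the completion of $C_c^\infty(\R^3)$ for
the norm $\|\nabla\cdot\|_{L^2}$. The ground state energy $\Egs(\kappa,H)$ is
the infimum of $\cE$ over admissible pairs.

In the plane, let $\Ab_0(x)=\frac12(-x_2,x_1)$ and $K_R=(-R/2,R/2)^2$. As in
\cite{FK}, put
\begin{equation}\label{eq-g}
\begin{gathered}
m_0(b,R)=\inf_{u\in H^1_0(K_R)}\int_{K_R}
\Big(b|(\nabla-i\Ab_0)u|^2-|u|^2+\frac12|u|^4\Big)dx,\\
g(b)=\lim_{R\to\infty}\frac{m_0(b,R)}{R^2}.
\end{gathered}
\end{equation}
The existence of the limit is reproved in Lemma~\ref{lem-2D}.

\begin{thm}\label{thm-main}
For all $\kappa\geq1$ and $H>0$,
\[
-\big(10|\Omega|+M\big)\kappa^{3/2}
\leq\Egs(\kappa,H)-g(H/\kappa)|\Omega|\kappa^2\leq0.
\]
\end{thm}

This contains \cite[Theorem~1.1]{FK}, where the difference is bounded in
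absolute value by $C\kappa^{3/2}$ for $\kappa$ large and
$0<\Lambda_{\min}\leq H/\kappa\leq\Lambda_{\max}$.

The same lemmas give the companion result \cite[Theorem~1.2]{FK} on the order
parameter. A \emph{cube} will always be an open cube with an edge parallel to
$\beta$.

\begin{thm}\label{thm-op}
There is a constant $C$, depending only on $\Omega$, with the following
property. Let $\kappa\geq1$ and $H>0$, let $Q\subset\Omega$ be a cube of side
$\ell\geq\kappa^{-1}$, and set $\varepsilon=\kappa^{-1/2}+(\kappa\ell)^{-1}$.
\begin{enumerate}
\item Every critical point $(\psi,\Ab)$ of $\cE$ satisfies
\[
\frac1{|Q|}\int_Q|\psi|^4\,dx\leq-2g(H/\kappa)+C\varepsilon.
\]
\item Every minimizer $(\psi,\Ab)$ of $\cE$ satisfies
\[
\Big|\frac1{|Q|}\int_Q|\psi|^4\,dx+2g(H/\kappa)\Big|\leq C\varepsilon.
\]
\end{enumerate}
\end{thm}

\begin{rem}
With one more idea, the remainder in Theorem~\ref{thm-main} becomes
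$O(\kappa)$ when $H/\kappa$ is bounded away from zero; see
Theorem~\ref{thm-sharp}. We have not seen this bound in the literature. Its
order is optimal, since $g(1)=0$ by \cite[Theorem~2.1]{FK}, while
$\Egs(\kappa,\kappa)/\kappa$ has a strictly negative limit by
\cite[Theorem~1.1]{FKP}.
\end{rem}

The proof of Theorem~\ref{thm-main} rests on three observations.
\begin{itemize}
\item If a periodic trial state is translated at random, its mean energy in
$\Omega$ is exactly $|\Omega|$ times its energy per unit volume. The period may
be much larger than $\Omega$, so no rate in \eqref{eq-g} is needed.
\item One can make $\psi$ vanish on the boundary of a cube by capping its
modulus with a cut-off function. Multiplying by the cut-off creates a cross
term, which \cite{FK} controls by a uniform gradient bound. Capping creates no
such term, and it also makes the modulus at most $1$.
\item By the Poincar\'e inequality, the field energy pays for replacing
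$\Ab-\Fb$ by its mean on each cube. No pointwise bound on $\Ab$ is needed.
\end{itemize}

Each of these devices has precedents. Averaging over the position of a lattice
is used by Sandier and Serfaty \cite[Chapter~8]{SS}. Truncation of the modulus
at the constant height $1$ is classical (compare \cite{DGP}), and the Dirichlet
and Neumann energies of a square in a constant field are known to differ by a
boundary term (see \cite{At2} and \cite[Section~2.1]{HK}). The third device
appears in the work of Erd\H{o}s, Fournais and Solovej on self-generated fields
\cite[Section~4]{EFS}; a related averaging of the applied field is used in
\cite{KW}. From \cite{FK} we keep the tiling by magnetic translations, the
reduction to two dimensions by slicing, the cubes of side $\kappa^{-1/2}$, and
the plan of deducing Theorem~\ref{thm-op} from local energy bounds.

Section~\ref{sec-lim} treats the constant field, and Section~\ref{sec-cubes}
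gives a lower bound in one cube. Theorem~\ref{thm-main} follows at the start of
Section~\ref{sec-proofs}, and nothing after that point is needed for it. The
rest of Section~\ref{sec-proofs} proves Theorem~\ref{thm-op}, and
Section~\ref{sec-add} gives the optimal remainder.

\medskip
\noindent\emph{Remark on notation.}
\begin{itemize}
\item We write $B=\kappa H$, $b=H/\kappa$, $g=g(b)$ and
$\nabla_\Ab=\nabla-iB\Ab$.
\item We put $W(t)=-t^2+\frac12t^4$. Thus $W\geq W(1)=-\frac12$ everywhere and
$W\leq0$ on $[0,1]$.
\item In two or three dimensions, we set
\[
e(\psi,\Ab)=|\nabla_\Ab\psi|^2+\kappa^2W(|\psi|),\qquad
\cE_0(\psi,\Ab;D)=\int_De(\psi,\Ab)\,dx.
\]
\item For an admissible pair we put $\ab=B(\Ab-\Fb)$. The identity
$\|\nabla\ab\|_2^2=\|\curl\ab\|_2^2+\|\Div\ab\|_2^2$ extends from
$C_c^\infty$ to $\dot H^1$ by density, so
\begin{equation}\label{eq-split}
\cE(\psi,\Ab)=\cE_0(\psi,\Ab;\Omega)+\int_{\R^3}|\nabla\ab|^2\,dx.
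\end{equation}
\item Functions in $H^1_0$ are extended by zero, and $[t]_+=\max(t,0)$.
\end{itemize}

\section{The limiting energy}\label{sec-lim}

\subsection{Two-dimensional limiting energy}
Let $\mu(\ell)$ be the infimum of $\cE_0(v,\Ab_0;K_\ell)$ over
$v\in H^1_0(K_\ell)$. The substitution $v(x)=u(\sqrt B\,x)$ gives
\begin{equation}\label{eq-scale}
\frac{\mu(\ell)}{\ell^2}=\kappa^2\,\frac{m_0(b,R)}{R^2},\qquad R=\ell\sqrt B.
\end{equation}
The magnetic translations $T_yv(x)=e^{iB\Ab_0(y)\cdot x}v(x-y)$ satisfy
\begin{equation}\label{eq-T}
e(T_yv,\Ab_0)(x)=e(v,\Ab_0)(x-y).
\end{equation}
Since $\Ab_0$ also commutes with rotations, $K_\ell$ may be replaced by any
square of side $\ell$ in the definition of $\mu(\ell)$.

\begin{lem}\label{lem-2D}
The limit in \eqref{eq-g} exists and lies in $[-\frac12,0]$, and
$g\kappa^2=\inf_{\ell>0}\mu(\ell)/\ell^2$.
\end{lem}

\begin{proof}
Since $W\geq-\frac12$ and $v=0$ is allowed,
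$-\frac12\kappa^2\leq\mu(\ell)/\ell^2\leq0$. The square $K_L$ contains
$\lfloor L/\ell\rfloor^2$ disjoint squares of side $\ell$, so
$\mu(L)\leq\lfloor L/\ell\rfloor^2\mu(\ell)$. Hence
$\limsup_{L\to\infty}\mu(L)/L^2\leq\inf_\ell\mu(\ell)/\ell^2$, and the lemma
follows from \eqref{eq-scale}.
\end{proof}

\subsection{Three-dimensional limiting energy}

\begin{lem}\label{lem-3D}
For every cube $Q$ and every bounded open set $D\subset\R^3$,
\begin{align}
\inf_{v\in H^1_0(Q)}\cE_0(v,\Fb;Q)&\geq g\kappa^2|Q|,\label{eq-Dir}\\
\inf_{\psi\in H^1(D)}\cE_0(\psi,\Fb;D)&\leq g\kappa^2|D|.\label{eq-Neu}
\end{align}
The second bound also holds for bounded open $D\subset\R^2$, with $\Ab_0$ in
place of $\Fb$.
\end{lem}

\begin{proof}
For \eqref{eq-Dir}, we may take $v\in C_c^\infty(Q)$ by density. Discard the
term $|\partial_3v|^2$ and apply Lemma~\ref{lem-2D} on each horizontal section
of $Q$.

For \eqref{eq-Neu}, take any $\ell>0$ and $v\in H^1_0(K_\ell)$, and let
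$V=\sum_{z\in\ell\Z^2}T_zv\in H^1_{\rm loc}(\R^2)$. By \eqref{eq-T}, the
function $p=e(V,\Ab_0)$ is the $\ell\Z^2$-periodic extension of $e(v,\Ab_0)$.
Put $\psi_y(x)=(T_yV)(x_\perp)$, where $x_\perp=(x_1,x_2)$. Then
$e(\psi_y,\Fb)(x)=p(x_\perp-y)$, and Fubini's theorem gives
\[
\frac1{\ell^2}\int_{K_\ell}\cE_0(\psi_y,\Fb;D)\,dy
=\int_D\frac1{\ell^2}\int_{K_\ell}p(x_\perp-y)\,dy\,dx
=|D|\,\frac{\cE_0(v,\Ab_0;K_\ell)}{\ell^2}.
\]
The infimum in \eqref{eq-Neu} is at most this average. Now take the infimum
over $v$ and $\ell$, and use Lemma~\ref{lem-2D}. In the plane, read $x$ for
$x_\perp$.
\end{proof}

\section{Energy estimates in small cubes}\label{sec-cubes}

The following lemma imposes a Dirichlet condition on an arbitrary function, at
a cost that depends neither on the function nor on the magnetic potential. For
Theorem~\ref{thm-main} we only need the case of a cube $D$ with
$\Sigma=\partial D$.

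\begin{lem}\label{lem-cap}
Let $n\in\{2,3\}$, let $D\subset\R^n$ be bounded and open, let
$\Sigma\subset\R^n$ be closed and non-empty, and let $\Ab\in L^2(D;\R^n)$. For
every $\psi\in H^1(D\setminus\Sigma)$ there is $v\in H^1(D)$ with $|v|\leq1$ and
\[
\cE_0(v,\Ab;D)\leq\cE_0(\psi,\Ab;D\setminus\Sigma)
+\tfrac32\kappa^2\,|D\cap\cN_{1/\kappa}(\Sigma)|.
\]
If $\partial D\subset\Sigma$, then $v\in H^1_0(D)$.
\end{lem}

\begin{proof}
We may assume that the right side is finite. On $D\setminus\Sigma$ define
\[
\chi=\min\big(1,\kappa\dist(\cdot,\Sigma)\big),\qquad
m=\max(|\psi|,\chi),\qquad w=\psi/m,\qquad v=\chi w,
\]
and put $v=0$ on $D\cap\Sigma$. Since $|w|\leq1$ and $m$ is locally bounded away
from zero, $w\in H^1_{\rm loc}(D\setminus\Sigma)$.

On $\{|\psi|\leq\chi\}$ we have $v=\psi$, hence $e(v,\Ab)=e(\psi,\Ab)$ almost
everywhere. On $\{|\psi|>\chi\}$ we have $|w|=1$, hence
$\RE(\overline w\,\nabla_\Ab w)=\frac12\nabla|w|^2=0$ almost everywhere. On this
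second set, therefore,
\[
|\nabla_\Ab v|^2=|\nabla\chi|^2+\chi^2|\nabla_\Ab w|^2,\qquad
|\nabla_\Ab\psi|^2=|\nabla m|^2+m^2|\nabla_\Ab w|^2.
\]
As $\chi\leq m$, we get on both sets
\[
e(v,\Ab)-e(\psi,\Ab)\leq|\nabla\chi|^2+\kappa^2\big(W(\chi)+\tfrac12\big).
\]
The right side is at most $\frac32\kappa^2$ and vanishes almost everywhere on
$\{\chi=1\}$. Integration gives the energy bound on $D\setminus\Sigma$, and in
particular $v\in H^1(D\setminus\Sigma)$.

Finally let $\eta_s=\min\big(1,[s^{-1}\dist(\cdot,\Sigma)-1]_+\big)$. The
function $\eta_sv$ vanishes near $\Sigma$, so it lies in $H^1(D)$, and it has
compact support in $D$ if $\partial D\subset\Sigma$. From $|v|\leq\chi$ we get
$|v\nabla\eta_s|\leq2\kappa$. By dominated convergence, $\eta_sv$ converges in
$H^1(D)$ as $s\to0$. The limit is $v$, and $e(v,\Ab)=0$ almost everywhere on
$D\cap\Sigma$.
\end{proof}

To change the potential we use
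$|X+Y|^2\geq(1-\delta)|X|^2-\delta^{-1}|Y|^2$ and $W\geq-\frac12$. For
$|v|\leq1$, $0<\delta\leq1$ and any two potentials $\Ab$, $\Ab'$, they give
\begin{equation}\label{eq-change}
e(v,\Ab)\geq(1-\delta)\,e(v,\Ab')-\tfrac12\delta\kappa^2
-\delta^{-1}B^2|\Ab-\Ab'|^2.
\end{equation}

\begin{prop}\label{prop-cube}
Let $(\psi,\Ab)$ be admissible, let $Q\subset\Omega$ be a cube of side $\ell$,
and let $0<\delta\leq1$. Then
\[
\cE_0(\psi,\Ab;Q)+\frac{\ell^2}{\delta}\int_Q|\nabla\ab|^2\,dx
\geq\Big(g-\frac\delta2-\frac9{\kappa\ell}\Big)\kappa^2|Q|.
\]
\end{prop}

\begin{proof}
Since $|Q\cap\cN_{1/\kappa}(\partial Q)|\leq6\ell^2/\kappa$,
Lemma~\ref{lem-cap} gives $v\in H^1_0(Q)$ with $|v|\leq1$ and
\[
\cE_0(\psi,\Ab;Q)\geq\cE_0(v,\Ab;Q)-9\kappa\ell^2.
\]
Let $\ab_Q$ be the mean of $\ab$ over $Q$, and put $\Ab'=\Fb+\ab_Q/B$. The
Poincar\'e constant of $Q$ is $\ell^2/\pi^2$, so
\begin{equation}\label{eq-Poinc}
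B^2\int_Q|\Ab-\Ab'|^2\,dx=\int_Q|\ab-\ab_Q|^2\,dx
\leq\ell^2\int_Q|\nabla\ab|^2\,dx.
\end{equation}
By \eqref{eq-Dir},
$\cE_0(v,\Ab';Q)=\cE_0(e^{-i\ab_Q\cdot x}v,\Fb;Q)\geq g\kappa^2|Q|$.
It remains to integrate \eqref{eq-change} over $Q$ and to note that
$(1-\delta)g\geq g$.
\end{proof}

\section{Proof of main theorems}\label{sec-proofs}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The upper bound is \eqref{eq-Neu} with $D=\Omega$.

For the lower bound, let $(\psi,\Ab)$ be any admissible pair, and take
$\ell=\kappa^{-1/2}$ and $\delta=\ell^2$. Let $Q_1,\dots,Q_k$ be those cubes of
the grid $\ell\Z^3$ that lie in $\Omega$. By Proposition~\ref{prop-cube},
\[
\cE_0(\psi,\Ab;Q_j)+\int_{Q_j}|\nabla\ab|^2\,dx
\geq\big(g\kappa^2-10\kappa^{3/2}\big)|Q_j|.
\]
Up to a null set, the rest of $\Omega$ lies in $\cN_{2\ell}(\partial\Omega)$.
Its volume is at most $2M\ell$, and on it $e(\psi,\Ab)\geq-\frac12\kappa^2$. We
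add these bounds and use \eqref{eq-split}, $g\leq0$ and
$\sum_j|Q_j|\leq|\Omega|$ to obtain
\[
\cE(\psi,\Ab)\geq\big(g\kappa^2-10\kappa^{3/2}\big)|\Omega|-M\kappa^{3/2}.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-op}]
We may assume $\ell\leq2\kappa^{-1/2}$. Indeed, a larger cube splits into equal
cubes with side in $[\kappa^{-1/2},2\kappa^{-1/2}]$, and for these
$\varepsilon\leq2\kappa^{-1/2}$. Since $\ell\geq\kappa^{-1}$, we have
$|\cN_{2/\kappa}(\partial Q)|\leq C\ell^2/\kappa$.

\emph{Step 1. The equation for $\psi$.}
Varying $\psi$ in the direction $f\psi$, with $f$ real, gives
\begin{equation}\label{eq-test}
\int_\Omega f\big(|\nabla_\Ab\psi|^2-\kappa^2|\psi|^2+\kappa^2|\psi|^4\big)dx
=-\int_\Omega\nabla f\cdot\RE(\overline\psi\,\nabla_\Ab\psi)\,dx.
\end{equation}
We use three choices of $f$, each with $f\psi\in H^1(\Omega)$. For
$f=1-1/\max(1,|\psi|)$, the right side is non-positive, because
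$\RE(\overline\psi\,\nabla_\Ab\psi)=|\psi|\nabla|\psi|$. The integrand on the
left is positive on $\{|\psi|>1\}$ and zero elsewhere. Hence $|\psi|\leq1$.

Next let $S\subset\R^3$ be bounded and open, and take $f=\eta^2$ with
$\eta=[1-\kappa\dist(\cdot,S)]_+$. The right side of \eqref{eq-test} is at most
$\int_\Omega(\frac12\eta^2|\nabla_\Ab\psi|^2+2|\nabla\eta|^2)\,dx$, and
$|\psi|^2-|\psi|^4\leq\frac14$. Thus
\begin{equation}\label{eq-Cacc}
\int_{S\cap\Omega}|\nabla_\Ab\psi|^2\,dx\leq5\kappa^2|\cN_{1/\kappa}(S)|.
\end{equation}
Finally take $f=\min(1,\kappa\dist(\cdot,\R^3\setminus Q))$. With
$S=Q\cap\cN_{1/\kappa}(\partial Q)$, \eqref{eq-test} and \eqref{eq-Cacc} give
\begin{equation}\label{eq-L4}
\Big|\cE_0(\psi,\Ab;Q)+\frac{\kappa^2}2\int_Q|\psi|^4\,dx\Big|
\leq C\int_S\big(|\nabla_\Ab\psi|^2+\kappa^2\big)dx\leq C\kappa\ell^2.
\end{equation}

\emph{Step 2. The equation for $\Ab$.}
It reads $-\Delta\ab=\jb$, where
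$\jb=\mathbf 1_\Omega\IM(\overline\psi\,\nabla_\Ab\psi)$. Both $\ab$ and the
Newtonian potential of $\jb$ belong to $L^6(\R^3)$ and their difference is
harmonic, so they coincide. For almost every $x\in\Omega$, therefore,
\[
|\nabla\ab(x)|\leq\int_{|z|\leq\diam\Omega}\frac{|\jb(x-z)|}{4\pi|z|^2}\,dz.
\]
By \eqref{eq-Cacc}, $\|\jb\|_{L^2(Q-z)}^2\leq C\kappa^2|Q|$ for every
$z\in\R^3$. Minkowski's integral inequality then gives
$\|\nabla\ab\|_{L^2(Q)}^2\leq C\kappa^2|Q|$. With
$\delta=\frac12\kappa^{-1/2}$, we conclude that
\begin{equation}\label{eq-field}
\frac{\ell^2}\delta\int_Q|\nabla\ab|^2\,dx\leq C\kappa^{3/2}|Q|.
\end{equation}
Proposition~\ref{prop-cube} now yields
$\cE_0(\psi,\Ab;Q)\geq(g-C\varepsilon)\kappa^2|Q|$. Together with
\eqref{eq-L4}, this proves~(1).

\emph{Step 3. Minimizers.}
Let $\Ab'=\Fb+\ab_Q/B$ as before. By \eqref{eq-Neu}, Lemma~\ref{lem-cap} and
multiplication by $e^{i\ab_Q\cdot x}$, there is $v\in H^1_0(Q)$ with $|v|\leq1$
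and $\cE_0(v,\Ab';Q)\leq g\kappa^2|Q|+10\kappa\ell^2$. Apply \eqref{eq-change}
with $\Ab$ and $\Ab'$ exchanged, and then \eqref{eq-Poinc} and
\eqref{eq-field}. As $g\leq0$ and $\delta\leq\frac12$, we get
\[
\cE_0(v,\Ab;Q)\leq(g+C\varepsilon)\kappa^2|Q|.
\]
Now apply Lemma~\ref{lem-cap}, with $D=\Omega$ and $\Sigma=\partial Q$, to the
function equal to $v$ in $Q$ and to $\psi$ in $\Omega\setminus\overline Q$. The
result, paired with $\Ab$, is admissible. If $(\psi,\Ab)$ is a minimizer,
comparison with this pair gives
$\cE_0(\psi,\Ab;Q)\leq\cE_0(v,\Ab;Q)+C\kappa\ell^2$. Assertion~(2) follows from
\eqref{eq-L4} and~(1).
\end{proof}

\section{Additional estimates}\label{sec-add}

The loss of $\kappa^{3/2}$ above is caused by the grid. Here we dispense with the
grid, and remove the induced field by a change of variables in each horizontal
plane.

\begin{thm}\label{thm-sharp}
Given $\Lambda>0$, there are constants $C$ and $\kappa_0$ such that, for
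$\kappa\geq\kappa_0$ and $H\geq\Lambda\kappa$,
\[
-C\kappa\leq\Egs(\kappa,H)-g(H/\kappa)|\Omega|\kappa^2\leq0.
\]
\end{thm}

Fix $d$ with $\Omega\subset(-d/2,d/2)^3$. Throughout this section
$H\geq\Lambda\kappa$ and $\kappa\geq\kappa_0\geq1$, and the constants $C$ and
$\kappa_0$ depend only on $\Omega$ and $\Lambda$. We first extend the Dirichlet
lower bound from squares to general planar sets, by filling the complement with a
trial state.

\begin{lem}\label{lem-fill}
If $\omega\subset K_{2d}$ is open and $w\in H^1_0(\omega)$, then
\[
\cE_0(w,\Ab_0;\omega)\geq g\kappa^2|\omega|
-2\kappa^2|\cN_{1/\kappa}(\partial\omega)|-C\kappa.
\]
\end{lem}

\begin{proof}
Let $D=K_{3d}\setminus\overline\omega$, so that
$\partial D\subset\partial\omega\cup\partial K_{3d}$. The planar form of
\eqref{eq-Neu} and Lemma~\ref{lem-cap} give $w'\in H^1_0(D)$ with
\[
\cE_0(w',\Ab_0;D)\leq g\kappa^2|D|
+\tfrac32\kappa^2|\cN_{1/\kappa}(\partial\omega)|+C\kappa.
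\]
Since $w+w'\in H^1_0(K_{3d})$, Lemma~\ref{lem-2D} shows that the energies of $w$
and $w'$ add up to at least
$g\kappa^2|K_{3d}|=g\kappa^2(|D|+|\omega|+|\partial\omega|)$. Subtract, and use
$g\geq-\frac12$ for the last term.
\end{proof}

The change of variables in the next proof is a first order version of Moser's
method for straightening an area form \cite{Mo}.

\begin{prop}\label{prop-plane}
Let $\omega\subset K_d$ be open, and let $v\in H^1_0(\omega)$ with $|v|\leq1$.
Let $\Ab=\Ab_0+\ab/B$, where $\ab\in H^1_{\rm loc}(\R^2;\R^2)$ and
$\gamma=\|\nabla\ab\|_{L^2(\R^2)}$ is finite. Then
\[
\cE_0(v,\Ab;\omega)+\gamma^2\geq g\kappa^2|\omega|
-C\kappa^2|\cN_{2/\kappa}(\partial\omega)|-C\kappa.
\]
\end{prop}

\begin{proof}
We may assume that the left side is negative. Since $W\geq-\frac12$, this gives
\begin{equation}\label{eq-rough}
\|\nabla_\Ab v\|_{L^2(\omega)}+\gamma\leq C\kappa.
\end{equation}
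Let $\cb$ be the convolution of $\ab$ with a standard mollifier of radius
$\kappa^{-1/2}$. After adding a constant to $\ab$ and multiplying $v$ by the
corresponding phase, we may assume $\cb(0)=0$. The usual estimates for
mollifiers in the plane read
\[
\|\ab-\cb\|_2\leq C\kappa^{-1/2}\gamma,\qquad
\|\nabla\cb\|_2\leq\gamma,\qquad
\|\nabla\cb\|_\infty\leq C\kappa^{1/2}\gamma.
\]
In particular $|\cb|\leq C\kappa^{1/2}\gamma$ on $K_d$. Put
$\xi=B^{-1}(c_2,-c_1)$ and $\Phi(x)=x+\xi(x)$. Since $B\geq\Lambda\kappa^2$,
\[
\tau:=\|D\xi\|_\infty\leq C\kappa^{-3/2}\gamma\leq C\kappa^{-1/2}.
\]
Choose $\kappa_0$ so that $\tau\leq\frac12$. Then $\Phi$ is a diffeomorphism of
$\R^2$, both $\Phi$ and $\Phi^{-1}$ are $2$-Lipschitz, and
$\Phi(K_d)\subset K_{2d}$.

Let $\phi(x)=B\Ab_0(x)\cdot\xi(x)$. The map $\Ab_0$ is linear and antisymmetric,
and $B\Ab_0(\xi)=\frac12\cb$. Hence
$\nabla\phi=B(D\xi)^T\Ab_0-\frac12\cb$, and
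\[
B(D\Phi)^T(\Ab_0\circ\Phi)=B\Ab+\nabla\phi-\rb,\qquad\text{where}\quad
\rb=\ab-\cb-\tfrac12(D\xi)^T\cb.
\]
By the bounds on $\cb$ and \eqref{eq-rough},
\[
\|\rb\|_{L^2(\omega)}\leq C\kappa^{-1/2}\gamma+CB^{-1}\kappa^{1/2}\gamma^2
\leq C\kappa^{-1/2}\gamma.
\]
Define $w\in H^1_0(\Phi(\omega))$ by $w\circ\Phi=e^{i\phi}v$. The chain rule
gives
\[
(D\Phi)^T\,(\nabla_{\Ab_0}w)\circ\Phi=e^{i\phi}\big(\nabla_\Ab v+i\rb v\big).
\]
We change variables, using $|D\Phi-I|\leq\tau$, $|v|\leq1$ and
\eqref{eq-rough}, and find
\[
\cE_0(w,\Ab_0;\Phi(\omega))-\cE_0(v,\Ab;\omega)
\leq C\kappa\|\rb\|_{L^2(\omega)}+C\tau\kappa^2\leq C\kappa^{1/2}\gamma.
\]
Moreover, $|\Phi(\omega)|\leq|\omega|+C\tau$ and
$\cN_{1/\kappa}(\partial\Phi(\omega))\subset
\Phi(\cN_{2/\kappa}(\partial\omega))$. Lemma~\ref{lem-fill}, applied to $w$,
therefore yields
\[
\cE_0(v,\Ab;\omega)\geq g\kappa^2|\omega|
-C\kappa^2|\cN_{2/\kappa}(\partial\omega)|-C\kappa-C\kappa^{1/2}\gamma.
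\]
Since $C\kappa^{1/2}\gamma\leq\gamma^2+\frac14C^2\kappa$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-sharp}]
Only the lower bound is new. Let $(\psi,\Ab)$ be admissible. By
Lemma~\ref{lem-cap} and \eqref{eq-M}, there is $v\in H^1_0(\Omega)$ with
$|v|\leq1$ and $\cE(v,\Ab)\leq\cE(\psi,\Ab)+\frac32M\kappa$.

Let $\omega_t=\{y\in\R^2:(y,t)\in\Omega\}$. For almost every $t$, we have
$v(\cdot,t)\in H^1_0(\omega_t)$, and Proposition~\ref{prop-plane} applies to this
function and the field $(a_1,a_2)(\cdot,t)$. Also,
\[
\cN_{2/\kappa}(\partial\omega_t)\times\{t\}
\subset\cN_{2/\kappa}(\partial\Omega).
\]
We integrate the inequality of the proposition over $|t|<d/2$. The terms of
\eqref{eq-split} that do not appear in it are non-negative, so
\[
\cE(v,\Ab)\geq g\kappa^2|\Omega|
-C\kappa^2|\cN_{2/\kappa}(\partial\Omega)|-C\kappa.
\]
By \eqref{eq-M}, the right side is at least $g\kappa^2|\Omega|-C\kappa$, with a
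larger $C$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} A. Aftalion, S. Serfaty. Lowest Landau level approach in
superconductivity for the Abrikosov lattice close to $H_{c_2}$.
\emph{Selecta Math. (N.S.)} \textbf{13} (2007), 183--202.

\bibitem{At1} K. Attar. The ground state energy of the two dimensional
Ginzburg-Landau functional with variable magnetic field.
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{32} (2015),
325--345.

\bibitem{At2} K. Attar. Energy and vorticity of the Ginzburg-Landau model with
variable magnetic field. \emph{Asymptot. Anal.} \textbf{93} (2015), 75--114.

\bibitem{DGP} Q. Du, M. Gunzburger, J. Peterson. Analysis and approximation of
the Ginzburg-Landau model of superconductivity. \emph{SIAM Rev.} \textbf{34}
(1992), 54--81.

\bibitem{EFS} L. Erd\H{o}s, S. Fournais, J. P. Solovej. Stability and
semiclassics in self-generated fields. arXiv:1105.0506.

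\bibitem{FH} S. Fournais, B. Helffer. \emph{Spectral Methods in Surface
Superconductivity.} Birkh\"auser, 2010.

\bibitem{FK} S. Fournais, A. Kachmar. The ground state energy of the three
dimensional Ginzburg-Landau functional. Part~I: Bulk regime. arXiv:1109.1287.

\bibitem{FKP} S. Fournais, A. Kachmar, M. Persson. The ground state energy of
the three dimensional Ginzburg-Landau functional. Part~II: Surface regime.
arXiv:1110.4207.

\bibitem{HK} B. Helffer, A. Kachmar. The density of superconductivity in the
bulk regime. arXiv:1609.08877.

\bibitem{KW} A. Kachmar, M. Wehbe. Averaging of magnetic fields and
applications. arXiv:2003.04415.

\bibitem{Mo} J. Moser. On the volume elements on a manifold.
\emph{Trans. Amer. Math. Soc.} \textbf{120} (1965), 286--294.

\bibitem{SS03} E. Sandier, S. Serfaty. The decrease of bulk-superconductivity
close to the second critical field in the Ginzburg-Landau model.
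\emph{SIAM J. Math. Anal.} \textbf{34} (2003), 939--956.

\bibitem{SS} E. Sandier, S. Serfaty. \emph{Vortices in the Magnetic
Ginzburg-Landau Model.} Birkh\"auser, 2007.

\end{thebibliography}
\end{document}
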